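\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathsf a}
\newcommand{\C}{\mathsf c}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathfrak K}

\title[Minimal Markov representations of KPZ steady states]{Minimal Markov representations of steady states of the KPZ equation on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KPZ steady state; shock region; Markov representations}
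\subjclass[2020]{60J35; 60K40; 82C24}

\begin{document}

\begin{abstract}
The stationary measure of the KPZ equation on $[0,\tau]$ with boundary parameters $\A,\C$ is the law of the sum of a Brownian motion and an independent process $X$. Bryc and Kuznetsov proved that for $\A+\C>0$ the process $X$ consists of the increments of a Doob transform of the Yakubovich heat kernel.

We extend their theorem to all real $\A,\C$. In the shock region $\A+\C<0$ the Markov process, which is again explicit, has a second coordinate with $1+\lceil-(\A+\C)/2\rceil$ values. We prove that no Doob transform of a semigroup can do with fewer values, if the semigroup and the boundary weights do not depend on $\tau$. In particular, a real-valued representation of this kind exists if and only if $\A+\C\ge0$. We then find the limits of the new process as $\tau\to\infty$ in the whole high density phase, and on the coexistence line, where the second coordinate locates the shock.
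\end{abstract}
\maketitle

\section{Notation and background}

The open KPZ equation describes a height function $H(T,t)$, with time $T\ge0$ and space variable $t\in[0,\tau]$, driven by space-time white noise $\zeta$:
\[
\partial_TH=\tfrac12\partial_t^2H+\tfrac12(\partial_tH)^2+\zeta,\qquad \partial_tH(T,0)=\C/2,\quad \partial_tH(T,\tau)=-\A/2 .
\]
It is understood in the Cole--Hopf sense \cite{CS}. A stationary measure is a law of $H(T,\cdot)-H(T,0)$ that does not change with $T$. We use the parametrization of \cite{BK}, treat $t$ as the time index of all stochastic processes, and put
\[
\alpha=-\frac{\A+\C}{2},\qquad I_t(\beta)=\int_0^te^{-2\beta_s}\,\dd s .
\]
The \emph{fan region} is $\alpha<0$ and the \emph{shock region} is $\alpha>0$.

Corwin and Knizel \cite{CK} constructed stationary measures and computed their Laplace transforms in the fan region. The transforms were inverted in \cite{BLD,BKWW}. In the form given by Barraquand and Le Doussal \cite{BLD}, the stationary measure is the law of $B+X$. Here $B$ is a Brownian motion of variance rate $1/2$, with law $\p_B$, and $X$ is an independent process with
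\begin{equation}\label{X}
\frac{\dd\p_X}{\dd\p_B}(\beta)=\frac1{\K_\tau}\,e^{-\A\beta_\tau}I_\tau(\beta)^{\alpha},
\end{equation}
where $\K_\tau$ is the normalizing constant. Dunlap, Gu and Rosati \cite{DGR} proved this description for all real $\A,\C$ and all $\tau>0$. Schmid and Yang \cite{SYshort} gave a second proof.

The description in \cite{BKWW} is Markovian. It uses the Yakubovich heat kernel
\begin{equation}\label{pt}
p_t(x,y)=\frac2\pi\int_0^\infty e^{-tu^2/4}K_{\mathrm iu}(e^{-x})K_{\mathrm iu}(e^{-y})\frac{\dd u}{|\Gamma(\mathrm iu)|^2},
\end{equation}
which is the transition density of $B$ killed at rate $\frac14e^{-2x}$, see \cite[Section 3]{BKWW}. Let $Y$ be the Markov process whose density at times $0=t_0<\dots<t_m=\tau$ is proportional to
\begin{equation}\label{BKY}
e^{-\C y_0}\prod_{r=1}^mp_{t_r-t_{r-1}}(y_{r-1},y_r)\,e^{-\A y_m}.
\end{equation}
Bryc and Kuznetsov \cite[Theorem 1.2]{BK} proved that $Y-Y_0$ has the law of $X$ when $\A+\C>0$. For $\A+\C\le0$ expression \eqref{BKY} has infinite integral, and Barraquand and Le Doussal \cite[Section 1.3]{BLD2} asked for representations that would work in the shock region. Himwich and Wang \cite{HW} recently continued the Laplace transform formula to that region, in terms of signed measures. For the open exclusion process, Bryc \cite{Bryc} found positive two-layer weights that are valid in both regions. Schmid and Yang \cite{SYshock} expressed these weights through a birth--death chain driven by the occupation numbers of the entire path. As far as we know, no analogue of \eqref{BKY} has been given for the shock region.

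Our construction counts the killing events instead of forbidding them. Let $\pi_m(u)=u^me^{-u}/m!$, and define continuous kernels $p^{(m)}_t$ and functions $G^{(m)}_t$ by
\begin{equation}\label{pm}
p^{(m)}_t(x,y)\,\dd y=\e_x\big[\pi_m\big(\tfrac14I_t(B)\big);\,B_t\in\dd y\big],\qquad
G^{(m)}_t(x)=\int_\R p^{(m)}_t(x,y)e^{-\A y}\,\dd y,
\end{equation}
with $G_0^{(m)}(x)=e^{-\A x}\mathbf 1_{\{m=0\}}$. These kernels are derivatives of \eqref{pt} along the diagonal:
\begin{equation}\label{deriv}
p^{(m)}_t=\frac1{m!}\,\mathcal D(\mathcal D+1)\cdots(\mathcal D+m-1)\,p_t,\qquad \mathcal D=\tfrac12(\partial_x+\partial_y).
\end{equation}
For an integer $n\ge0$, let $(Y_t,N_t)_{t\in[0,\tau]}$ be a Markov process on $\R\times\{0,\dots,n\}$ with $N_0=0$ and transition probabilities
\begin{equation}\label{trans}
\p(Y_t\in\dd y,\,N_t=j\mid Y_s=x,\,N_s=i)=\frac{G^{(n-j)}_{\tau-t}(y)}{G^{(n-i)}_{\tau-s}(x)}\,p^{(j-i)}_{t-s}(x,y)\,\dd y,\qquad i\le j\le n .
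\end{equation}

\begin{theorem}\label{T:rep}
Let $\A,\C\in\R$ and $\tau>0$.
\begin{enumerate}
\item[(i)] Suppose that $n>\alpha$. Then
\begin{equation}\label{const}
C_\tau:=\int_\R e^{-\C x}G^{(n)}_\tau(x)\,\dd x=\frac{2^{\A+\C-1}\Gamma(n-\alpha)}{n!}\,\K_\tau .
\end{equation}
If $Y_0$ has density $e^{-\C x}G^{(n)}_\tau(x)/C_\tau$, then $Y-Y_0$ has the law of $X$. Moreover, $\frac14I_\tau(Y)$ is independent of $Y-Y_0$ and has the law of $\gamma_{n-\alpha}$.
\item[(ii)] Suppose that $n=\alpha$. Replace $\pi_m(u)$ by $u^m/m!$ in \eqref{pm} and take $Y_0=0$. Then $Y$ has the law of $X$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{S:rep}. The theorem of Bryc and Kuznetsov is part (i) with $n=0$.

\begin{remark}
In (ii), conditionally on $N$, the process $Y$ is a Brownian motion with drift $\C/2+N_t$. So the drift climbs from $\C/2$ to $-\A/2$ in $n$ unit steps. This is the continuum counterpart of the shock measures that underlie the finite-dimensional matrix product solutions for the exclusion process \cite{MS,Sch}.
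\end{remark}

Our main result says that the second coordinate cannot be made smaller. To state it, we keep the structure of \eqref{BKY} and let its three ingredients be arbitrary.

\begin{definition}\label{D:rep}
Let $S$ be a set with $k$ elements, let $E=\R\times S$, and let $\mathcal T\subset(0,\infty)$. A \emph{representation of order $k$ on $\mathcal T$} consists of a $\sigma$-finite measure $\mu$ on $E$, a semigroup of finite nonnegative kernels $P_t(z,\dd z')$ on $E$, jointly measurable in $(t,z)$, and a measurable function $g:E\to[0,\infty)$. For each $\tau\in\mathcal T$ we require that $C_\tau:=\mu P_\tau g$ is positive and finite, and that the Markov process $(Y,N)$ with finite-dimensional distributions
\begin{equation}\label{fdd}
\frac1{C_\tau}\,\mu(\dd z_0)\prod_{r=1}^mP_{t_r-t_{r-1}}(z_{r-1},\dd z_r)\,g(z_m),\qquad 0=t_0<\dots<t_m=\tau,
\end{equation}
is such that $Y-Y_0$ has the finite-dimensional distributions of $X$.

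The representation is \emph{regular} if the kernels have finite densities $P_t(z,z')$ for which, with $x_0=0$, all the functions
\begin{equation}\label{reg}
(x_1,\dots,x_m)\mapsto\int_E\mu(\dd y,\dd\xi_0)\sum_{\xi_1,\dots,\xi_m\in S}\ \prod_{r=1}^mP_{t_r-t_{r-1}}\big((y+x_{r-1},\xi_{r-1}),(y+x_r,\xi_r)\big)\,g(y+x_m,\xi_m)
\end{equation}
are finite and continuous.
\end{definition}

Up to the factor $C_\tau$, function \eqref{reg} is the density of $(Y_{t_r}-Y_0)_{r\le m}$. In the fan region, \eqref{BKY} is a regular representation of order one on $(0,\infty)$.

\begin{theorem}\label{T:min}
For $\A,\C\in\R$ put
\[
k_*=1+\Big\lceil\max\Big\{0,-\frac{\A+\C}2\Big\}\Big\rceil .
\]
There is a regular representation of order $k_*$ on $(0,\infty)$, with $C_\tau$ continuous in $\tau$. Conversely, a representation on $\mathcal T$ has order at least $k_*$ in each of the following cases:
\begin{enumerate}
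\item[(a)] $\mathcal T$ is an interval of positive length, on which $\tau\mapsto C_\tau$ is locally integrable;
\item[(b)] $\mathcal T$ is a single point and the representation is regular.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{S:min}. In particular, order one is possible if and only if $\A+\C\ge0$. Case (a) assumes no densities, no strong Markov property, and nothing about the trajectories of $N$. We do not treat irregular representations that are valid for one value of $\tau$ only.

For the lower bound we make the path perform $j$ short loops at one level and then escape upwards. Under \eqref{X} this has weight of order $j^\alpha$. Once the level is fixed, the weights satisfy a linear recurrence of order $k$, and so they cannot grow faster than $j^{k-1}$ without growing exponentially. Bounding a number of states by the rank of a Hankel matrix is classical for finite Markov models, see for example \cite{HZ}. Here the state space is infinite, and we apply that idea at each level separately.

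The semigroup in Definition \ref{D:rep} cannot be dispensed with. If time-inhomogeneous constraints are allowed, then the statement of Bryc and Kuznetsov holds literally in the whole plane, although with an artificial process.

\begin{proposition}\label{P:free}
For all $\A,\C\in\R$ and $\tau>0$ there is a continuous real-valued Markov process $Y$ such that $Y-Y_0$ has the law of $X$.
\end{proposition}

The proof is in Section \ref{S:free}.

\subsection*{Notation}
Under $\p_x$ the Brownian motion $B$ starts at $x$. Its transition density is $\varphi_t(y-x)$, where $\varphi_t(x)=(\pi t)^{-1/2}e^{-x^2/t}$. We write $\gamma_b$ for a Gamma variable with shape $b$ and scale one, and $K_\nu$ for the modified Bessel function. With $B_0=0$ and $b>0$, we put $I^b_t=\int_0^te^{-2B_s-bs}\,\dd s$. Dufresne's identity \cite{Duf} states that
\begin{equation}\label{Duf}
I^b_\infty\overset{d}{=}1/\gamma_b .
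\end{equation}

\section{Asymptotic results}

\subsection{Known limits}
Hariya and Yor \cite{HY} determined the limits of $X$ as $\tau\to\infty$. In the high density phase $\A<0$, $\C>\A$, the limit is
\begin{equation}\label{HY}
B_t+\A t/2+\log\Big(1+\gamma_{(\C-\A)/2}\int_0^te^{-2B_s-\A s}\,\dd s\Big),\qquad t\ge0,
\end{equation}
with an independent Gamma variable. After adding an independent Brownian motion, this gives a stationary measure of the KPZ equation on the half-line \cite{BC}. In the part of this phase where $\A+\C>0$, Bryc and Kuznetsov \cite[Theorem 2.4]{BK} showed that $Y$ itself converges to a Markov process.

The high density phase is bounded by the coexistence line $\A=\C<0$, which lies in the shock region. For the exclusion process, the stationary profile on this line has a shock at a uniformly distributed position; see \cite{WWY}, and \cite{SYcoex} for recent refinements.

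\subsection{Limits of the Markov process $(Y,N)$}
Let $\A<0$ and
\[
h_m(x)=\frac{e^{-mx}}{2^m\,m!}\,K_{\A+m}(e^{-x}),\qquad m\ge0 .
\]
Denote by $\mathbb Q^{(m)}_x$ the law of the time-homogeneous Markov process on $\R\times\{0,\dots,m\}$ that starts at $(x,0)$ and whose transition density from $(x',i)$ to $(y,j)$ is
\begin{equation}\label{Q}
e^{-\A^2t/4}\,\frac{h_{m-j}(y)}{h_{m-i}(x')}\,p^{(j-i)}_t(x',y),\qquad i\le j\le m .
\end{equation}
It is a Brownian motion with drift $-\A/2$, marked at rate $\frac14e^{-2x}$, and conditioned to have exactly $m$ marks in all. In both theorems below, $(Y,N)$ is the process from Theorem \ref{T:rep}(i), with a fixed $n>\alpha$.

\subsubsection{The half-line}
The first result covers the whole high density phase. For $n=0$ it gives the limit found in \cite{BK}.

\begin{theorem}\label{T:half}
Let $\A<0$ and $\C>\A$. As $\tau\to\infty$, the law of $(Y,N)$ on each bounded interval converges in total variation to the mixture of the laws $\mathbb Q^{(n)}_x$ with respect to
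\begin{equation}\label{Z0}
\frac{2^{2-\C-n}}{\Gamma\big(n+\frac{\A+\C}2\big)\Gamma\big(\frac{\C-\A}2\big)}\,e^{-(\C+n)x}K_{\A+n}(e^{-x})\,\dd x .
\end{equation}
\end{theorem}

Hence \eqref{HY} is the increment process of the first coordinate of this Markov process, also when $\A+\C\le0$. The proof is in Section \ref{S:half}.

\subsubsection{The coexistence line}
Here $n\ge1$. Let $\sigma$ be the first jump time of $N$, and extend the trajectories by constants outside $[0,\tau]$.

\begin{theorem}\label{T:coex}
Let $\A=\C<0$ and $t>0$. As $\tau\to\infty$, the joint law of
\[
\sigma/\tau,\qquad (Y_{\sigma-s})_{s\in[0,t]},\qquad (Y_{\sigma+s},\,N_{\sigma+s}-1)_{s\in[0,t]}
\]
converges in total variation. In the limit, the first component is uniform on $[0,1]$ and independent of the other two. Their common starting point $y$ has density proportional to
\begin{equation}\label{shock}
e^{-(n+1)y}K_{\A}(e^{-y})K_{\A+n-1}(e^{-y}).
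\end{equation}
Given $y$, they are independent, with laws $\mathbb Q^{(0)}_y$ (first coordinate) and $\mathbb Q^{(n-1)}_y$.
\end{theorem}

Seen from $\sigma$, the limiting profile rises with asymptotic slope $|\A|/2$ in both directions. So $\sigma$ is a microscopic position of the shock. The proof is in Section \ref{S:coex}.

\section{Proof of Theorem \ref{T:rep}}\label{S:rep}

Under $\p_x$, let $N$ be, conditionally on $B$, a Poisson process with mean function $\frac14I_t(B)$. Then $(B,N)$ is a time-homogeneous Markov process with transition density $p_t^{(j-i)}(x,y)$. Killing it when $N$ exceeds $n$ gives a semigroup $P_t$ on $\R\times\{0,\dots,n\}$. Take
\[
\mu=e^{-\C x}\dd x\otimes\delta_0,\qquad g(y,j)=e^{-\A y}\mathbf 1_{\{j=n\}} .
\]
Then $P_tg(x,i)=G_t^{(n-i)}(x)$. So, provided that $C_\tau<\infty$, formula \eqref{fdd} defines the process in part (i), and its law is
\begin{equation}\label{law}
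\frac1{C_\tau}\int_\R e^{-\C x}\,\e_x\big[e^{-\A B_\tau};\ N_\tau=n,\ (B,N)\in\cdot\,\big]\,\dd x .
\end{equation}
We integrate out the starting point, as was done for $n=0$ in \cite{BLD}. Write $B=x+\beta$. Before normalization, the law of $(x,\beta)$ under \eqref{law} is
\[
e^{2\alpha x}\,e^{-\A\beta_\tau}\,\pi_n\big(\tfrac14e^{-2x}I_\tau(\beta)\big)\,\dd x\,\p_B(\dd\beta).
\]
Substitute $u=\frac14e^{-2x}I_\tau(\beta)$, so that $e^{2\alpha x}=(I_\tau(\beta)/4u)^\alpha$ and $|\dd x|=\dd u/2u$. The measure becomes
\begin{equation}\label{prod}
\frac{2^{\A+\C-1}}{n!}\,u^{n-\alpha-1}e^{-u}\,\dd u\ \times\ e^{-\A\beta_\tau}I_\tau(\beta)^\alpha\,\p_B(\dd\beta).
\end{equation}
This is a product measure, and it is finite because $n>\alpha$. All assertions of (i) follow.

In (ii), the modified kernels form a semigroup by the Markov property of $B$, the additivity of $I_t$, and the binomial theorem. Take $\mu=\delta_{(0,0)}$ and the same $g$. Summing \eqref{fdd} over the values of $N$, the multinomial theorem gives the weight $e^{-\A\beta_\tau}(I_\tau(\beta)/4)^n/n!$ with respect to $\p_B$. This is a constant multiple of \eqref{X}.

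It remains to verify \eqref{deriv}. We have $p^{(m)}_t(x+r,y+r)=\varphi_t(y-x)\,\e[\pi_m(e^{-2r}U)]$, where $4U$ is the functional $I_t$ of the Brownian bridge from $x$ to $y$. The function $u\pi_m'(u)=m\pi_m(u)-(m+1)\pi_{m+1}(u)$ is bounded, so we may differentiate at $r=0$. This gives $(\mathcal D+m)p^{(m)}_t=(m+1)p^{(m+1)}_t$. Since $p^{(0)}_t=p_t$, induction yields \eqref{deriv}. \qed

\section{Proof of Theorem \ref{T:min}}\label{S:min}

For existence, take $n=k_*-1$ in Theorem \ref{T:rep}. We use part (ii) if $\alpha$ is a nonnegative integer, and part (i) otherwise. In both cases $\mu,P_t,g$ do not depend on $\tau$, and $C_\tau$ is a constant multiple of the continuous function $\K_\tau$. The computations of Section \ref{S:rep} can be repeated with $\p_B$ conditioned on $\beta_{t_r}=x_r$, $r\le m$. They show that \eqref{reg} equals, at every point,
\begin{equation}\label{bridge}
\frac{C_\tau}{\K_\tau}\,e^{-\A x_m}\prod_{r=1}^m\varphi_{t_r-t_{r-1}}(x_r-x_{r-1})\ \e_0\big[I_\tau(B)^\alpha\,\big|\,B_{t_1}=x_1,\dots,B_{t_m}=x_m\big].
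\end{equation}
Moving each $x_r$ by at most $\eps$ changes the conditional expectation by a factor between $e^{-2|\alpha|\eps}$ and $e^{2|\alpha|\eps}$. So \eqref{bridge} is continuous and the representation is regular.

For the converse we may assume that $\alpha>0$. Given a representation of order $k$, we must show that $\alpha\le k-1$. Put $q=\lceil\alpha\rceil$.

\subsection{Growth of recurrent sequences}
The following is a soft version of Tur\'an's inequalities for power sums \cite{Tur}.

\begin{lemma}\label{L:growth}
For all integers $k,m\ge1$ there is an integer $J\ge\max\{k,m\}$ with the following property. Suppose that $b_0,\dots,b_J\ge0$ and that some nonzero vector $(r_0,\dots,r_k)$ satisfies $\sum_{l=0}^kr_lb_{i+l}=0$ for $0\le i\le J-k$. Then
\begin{equation}\label{growth}
b_m\le2(2m+1)^{k-1}\sum_{j<k}b_j+\sum_{j\le J}\frac{b_j}{(j+1)^{\alpha+2}} .
\end{equation}
\end{lemma}

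\begin{proof}
Suppose that there is a counterexample for every $J$. Normalize it by $b_m=1$ and $\max_l|r_l|=1$. Then $b_j\le(j+1)^{\alpha+2}$. Along a subsequence we obtain an infinite sequence $b$ of polynomial growth, which satisfies a nontrivial recurrence of order at most $k$, and for which
\begin{equation}\label{contra}
1=b_m\ge2(2m+1)^{k-1}\sum_{j<k}b_j .
\end{equation}
Let $\Theta$ be the shift, and let $Q$ be the monic polynomial of least degree with $Q(\Theta)b=0$. If $Q(z)=(z-\lambda)Q_1(z)$, then $Q_1(\Theta)b$ is a nonzero geometric sequence with ratio $\lambda$ and polynomial growth. Hence all roots of $Q$ lie in the closed unit disc.

Any complex sequence $b$ annihilated by a monic polynomial of degree $d\ge1$ with all roots in this disc satisfies
\[
|b_j|\le(2j+1)^{d-1}M,\qquad\text{where } M=\max_{i<d}|b_i| .
\]
This is clear for $d=1$. For $d\ge2$, take a root $\lambda$ and apply the bound for $d-1$ to $b'=(\Theta-\lambda)b$. We get
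\[
|b_j|\le|b_0|+\sum_{i<j}|b_i'|\le M+2Mj(2j+1)^{d-2}\le(2j+1)^{d-1}M .
\]
With $j=m$ and $d\le k$, this contradicts \eqref{contra}.
\end{proof}

Now fix $m$, and take $J$ from the lemma. In both cases (a) and (b) we shall construct functions $b_0,\dots,b_J\ge0$ on a measure space that satisfy \eqref{growth} almost everywhere, up to a factor depending only on $k$. We shall also find $0<Z<\infty$ such that
\begin{equation}\label{goal}
\int b_j\lesssim Z(j+1)^\alpha\quad(j\le J),\qquad\int b_m\gtrsim Zm^\alpha .
\end{equation}
Here and below the implied constants do not depend on $m$, on $j$, or on the small parameter $h$ introduced later. Integrating \eqref{growth} then gives $m^\alpha\lesssim m^{k-1}$. Since $m$ is arbitrary, $\alpha\le k-1$ follows.

\subsection{Case (a)}
Choose $\tau_0,\delta>0$ so that $[\tau_0,\tau_0+2\delta]\subset\mathcal T$ and $\kappa(\tau):=C_\tau/\K_\tau$ is integrable on this interval. Since $Y-Y_0$ has the finite-dimensional distributions of $X$, the process $Y$ has a continuous version. Let $M_\tau$ be $C_\tau$ times its law. By \eqref{fdd} and a monotone class argument, $M_\tau$ depends measurably on $\tau$. We have
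\begin{equation}\label{M}
M_\tau(Y-Y_0\in\dd\beta)=\kappa(\tau)\,e^{-\A\beta_\tau}I_\tau(\beta)^\alpha\,\p_B(\dd\beta).
\end{equation}
In particular $Y$ has jointly continuous local times $L^y(\dd s)$, normalized as occupation densities \cite[Chapter VI]{RY}.

Fix a continuous probability density $\rho_*$ supported in $[\tau_0,\tau_0+\delta]$. Take $h>0$ with $2(J+1)h\le\delta$ and $h\le1/(2q)$, and a continuous probability density $\rho$ supported in $[h,2h]$. Put $\lambda=\A+1/h$ and
\[
\chi_0(t)=e^{-\A^2t/4}\rho(t),\qquad\chi(t)=\sqrt{\pi t}\,\rho(t),\qquad\chi_*(t)=e^{-t/(4h^2)}\rho_*(t),
\]
\[
w_j(s_0,\dots,s_j;\tau)=\chi_0(s_0)\prod_{r=1}^j\chi(s_r-s_{r-1})\ \chi_*(\tau-s_j).
\]
For $j\le J$, the function $w_j$ vanishes unless $0<s_0<\dots<s_j\le\delta$, $s_j<\tau$ and $\tau\in[\tau_0,\tau_0+2\delta]$. Define, for $y\in\R$,
\begin{equation}\label{bj}
b_j(y)=\int\dd\tau\ M_\tau\Big[e^{\lambda(Y_\tau-y)}\int w_j\ L^y(\dd s_0)\cdots L^y(\dd s_j)\Big].
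\end{equation}

\subsubsection{Proof of \eqref{goal}}
Integrate \eqref{bj} over $y$. The occupation formula replaces $L^y(\dd s_0)\,\dd y$ by $\dd s_0$, with $y=Y_{s_0}$. The resulting functional depends only on $Y-Y_0$, so \eqref{M} applies. Under $\p_B$, each remaining factor $L^y(\dd s_r)$ contributes $\varphi_{s_r-s_{r-1}}(0)\,\dd s_r$ and turns the path on $[s_{r-1},s_r]$ into a bridge. The exponential factors combine to $e^{-\A\beta_{s_0}}e^{(\beta_\tau-\beta_{s_j})/h}$, and are absorbed by the Cameron--Martin formula. By the choice of $\chi_0,\chi,\chi_*$,
\begin{equation}\label{mass}
\int_\R b_j(y)\,\dd y=\e\big[\kappa(s_j+\Delta_*)\,I_{s_j+\Delta_*}(W)^\alpha\big].
\end{equation}
Here $\Delta_0,\dots,\Delta_j$ have density $\rho$, $\Delta_*$ has density $\rho_*$, all are independent, and $s_r=\Delta_0+\dots+\Delta_r$. Given these durations, the path $W$ is a concatenation of independent pieces:
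\begin{itemize}
\item a Brownian motion with drift $-\A/2$, of duration $\Delta_0$;
\item $j$ Brownian bridges with zero net increment, of durations $\Delta_1,\dots,\Delta_j$;
\item a Brownian motion with drift $1/(2h)$, of duration $\Delta_*$.
\end{itemize}

Condition on the durations. Let $I^{(0)},\dots,I^{(j)},I^{(*)}$ be the exponential functionals of the pieces, each shifted to start at zero. Then
\[
I_{s_j+\Delta_*}(W)=I^{(0)}+e^{-2W_{s_0}}\big(I^{(1)}+\dots+I^{(j)}+I^{(*)}\big).
\]
Minkowski's inequality gives $\|I^{(r)}\|_q\lesssim h$ for $r\le j$. By \eqref{Duf}, $\|I^{(*)}\|_q\le\|1/\gamma_{1/h}\|_q\le2h$. The factor $e^{-2W_{s_0}}$ is independent of the bracket and has bounded $L^q$ norm. So the conditional moment of order $\alpha$ is $\lesssim((j+1)h)^\alpha$. In the other direction, $|\e W_s|\le|\A|$ for $s\le s_j$, and two applications of Jensen's inequality give
\begin{equation}\label{jensen}
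\e\big[I_{s_j}(W)^\alpha\big]\ge s_j^\alpha\exp\Big(-\frac{2\alpha}{s_j}\int_0^{s_j}\e W_s\,\dd s\Big)\gtrsim((j+1)h)^\alpha .
\end{equation}
Finally, $s\mapsto\int\rho_*(t)\kappa(s+t)\,\dd t$ is continuous and positive on $[0,\delta]$, and does not depend on $h$. So \eqref{mass} yields \eqref{goal} with $Z=h^\alpha$.

\subsubsection{The recurrence}
We show that for almost every $y$ the Hankel matrix
\begin{equation}\label{hankel}
\big(b_{i+l}(y)\big)_{0\le i\le J-k,\ 0\le l\le k}
\end{equation}
has rank at most $k$. Its $k+1$ columns are then linearly dependent, so Lemma \ref{L:growth} gives \eqref{growth} and finishes case (a).

The Markov property is available only at fixed times. We therefore keep one local time and smooth the others. Let $\delta_\eps=\frac1{2\eps}\mathbf 1_{[-\eps,\eps]}$ and
\[
H^\eps_{il}(y)=\int\dd\tau\ M_\tau\Big[e^{\lambda(Y_\tau-y)}\int w_{i+l}\ L^y(\dd s_i)\prod_{r\ne i}\delta_\eps(Y_{s_r}-y)\,\dd s_r\Big].
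\]
By joint continuity of local times, $\delta_\eps(Y_s-y)\,\dd s\to L^y(\dd s)$ weakly, for almost every path and every $y$. Since $w_{i+l}$ is continuous, the expression in brackets converges to the one in \eqref{bj} with $j=i+l$. It is bounded by
\[
\|w_{i+l}\|_\infty\,e^{|\lambda|O}(L^*)^{i+l}L^y([0,\tau]),\qquad O=\max Y-\min Y,\quad L^*=\sup_yL^y([0,\tau]).
\]
The integral of this bound over $y$ depends only on $Y-Y_0$, because $\int L^y([0,\tau])\,\dd y=\tau$. Under $\p_B$, the variable $O$ has all exponential moments and $L^*$ has all moments \cite[Chapter XI]{RY}. By \eqref{M}, the bound is thus integrable with respect to $\dd y\,M_\tau\,\dd\tau$ over $\tau\in[\tau_0,\tau_0+2\delta]$. Hence
\begin{equation}\label{L1}
H^\eps_{il}\to b_{i+l}\quad\text{in }L^1(\R)\text{ as }\eps\to0 .
\end{equation}

Next, let $f\ge0$ be a Borel function. By the occupation formula,
\[
\int f H^\eps_{il}\,\dd y=\int\dd\tau\,\dd s_0\cdots\dd s_{i+l}\ w_{i+l}\ M_\tau\Big[f(Y_{s_i})\,e^{\lambda(Y_\tau-Y_{s_i})}\prod_{r\ne i}\delta_\eps(Y_{s_r}-Y_{s_i})\Big].
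\]
Only finitely many times appear in the brackets, so we can insert \eqref{fdd}. Take the gaps $s_0,\ s_1-s_0,\ \dots,\ \tau-s_{i+l}$ as variables of integration, and put
\[
R_0=\int\chi_0(t)P_t\,\dd t,\qquad R=\int\chi(t)P_t\,\dd t,\qquad R_*=\int\chi_*(t)P_t\,\dd t .
\]
These are countable sums of finite kernels, so Tonelli's theorem applies. Writing $y,y_r,y'$ for the first coordinates of $z,z_r,z'$, we obtain
\begin{equation}\label{UV}
\int f H^\eps_{il}\,\dd y=\int_Ef(y)\,V_l(z)\,U_i(\dd z),
\end{equation}
where
\begin{align*}
U_i(\dd z_i)&=\int_{z_0,\dots,z_{i-1}}(\mu R_0)(\dd z_0)\prod_{r=1}^iR(z_{r-1},\dd z_r)\prod_{r<i}\delta_\eps(y_r-y_i),\\
V_l(z_0)&=\int\prod_{r=1}^lR(z_{r-1},\dd z_r)\,\delta_\eps(y_r-y_0)\ R_*(z_l,\dd z')\,e^{\lambda(y'-y_0)}g(z').
\end{align*}
The measure $U_i$ does not depend on $l$, and the function $V_l$ does not depend on $i$.

Put $V=V_0+\dots+V_k$. By \eqref{UV}, the measure $V\,U_i$ is finite and has a density $u_i(y,\xi)$ with respect to the product of Lebesgue and counting measure. In particular $U_i\{V=\infty\}=0$. Let $v_l=V_l/V$ on $\{0<V<\infty\}$, and $v_l=0$ elsewhere. Then \eqref{UV} says that
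\[
H^\eps_{il}(y)=\sum_{\xi\in S}u_i(y,\xi)\,v_l(y,\xi)\quad\text{for almost every }y .
\]
So the matrix $(H^\eps_{il}(y))$ has rank at most $k$. By \eqref{L1} it converges to \eqref{hankel} almost everywhere along a subsequence, and the bound on the rank passes to the limit. \qed

\subsection{Case (b)}
Now $\tau$ is fixed, so the time spent on loops has to be taken from the rest of the path. The next lemma controls the effect of this. Put $D=k!$.

\begin{lemma}\label{L:pump}
Let $J\ge1$ and let $n$ be large enough in terms of $k$ and $J$. For every nonnegative $k\times k$ matrix $\mathbf A$, nonnegative vector $\mathbf v$ and index $\xi$, there is a finitely supported measure $\mathfrak m$ on $(0,\infty)$ such that
\[
\mathfrak m(0,\infty)\ge k^{-k-1}(\mathbf A^n\mathbf v)(\xi),\qquad\int\theta^j\,\mathfrak m(\dd\theta)\le2(\mathbf A^{n+jD}\mathbf v)(\xi)\quad\text{for all integers }|j|\le J .
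\]
\end{lemma}

\begin{proof}
We may assume that $(\mathbf A^n\mathbf v)(\xi)>0$. This number is the sum of the weights $\prod_r\mathbf A(\xi_{r-1},\xi_r)\,\mathbf v(\xi_n)$ of all paths $\xi=\xi_0,\dots,\xi_n$. Call $(\gamma_0,\dots,\gamma_l)$ a \emph{short return} if $1\le l\le k$, $\gamma_l=\gamma_0$, and no other term equals $\gamma_0$. There are at most $k^{k+1}$ short returns, and any $k$ consecutive steps of a path contain one. So every path contains some short return at least $u_0:=k^{-k-1}\lfloor n/k\rfloor$ times. We can therefore fix a short return $\gamma$, of length $l$, such that the paths containing it at least $u_0$ times carry at least the fraction $k^{-k-1}$ of the total weight.

The occurrences of $\gamma$ in a path are excursions between consecutive visits to $\gamma_0$. Erasing all of them leaves a reduced path $\omega$, which visits $\gamma_0$, say, $\nu\ge1$ times. The paths with reduced path $\omega$ and $u$ occurrences of $\gamma$ have total weight
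\[
W_\omega(u)=w(\omega)\,w(\gamma)^u\binom{u+\nu-1}{u},
\]
where $w(\omega)$ is the weight of $\omega$, and $w(\gamma)>0$ is the product of the entries of $\mathbf A$ along $\gamma$. The ratio of consecutive terms is $\eta_\omega(u)=w(\gamma)\frac{u+\nu}{u+1}$, and
\[
1\le\frac{\eta_\omega(u)}{\eta_\omega(u+1)}\le1+\frac1{u+1}
\]
for every $\nu$. Hence, for $n$ large,
\[
W_\omega(u+i)\ge\tfrac12\,W_\omega(u)\,\eta_\omega(u)^i\qquad\text{for }u\ge u_0,\ |i|\le JD .
\]
For each class $(\omega,u)$ of paths of length $n$ with $u\ge u_0$, let $\mathfrak m$ put mass $W_\omega(u)$ at the point $\eta_\omega(u)^{D/l}$. The first inequality holds by the choice of $\gamma$. The second holds because the classes $(\omega,u+jD/l)$ are disjoint sets of paths of length $n+jD$.
\end{proof}

Let $n$ be large, let $h=\tau/n\le1$, and define $L\ge0$ by $e^{-2L}=h$. For $j\le J$, evaluate \eqref{reg} at the $n$ times $t_r=rh$ and the points
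\[
x_r=0\quad(r\le jD),\qquad x_r=L\quad(r>jD).
\]
The result is $\int b_j\,\dd\mu$, where
\[
b_j(y,\xi)=\big(\mathbf B_y^{jD}\,\mathbf T_y\,\mathbf A_y^{n-jD-1}\mathbf v_y\big)(\xi).
\]
Here $\mathbf v_y=g(y+L,\cdot)$, and $\mathbf B_y,\mathbf T_y,\mathbf A_y$ are the $k\times k$ matrices formed by the density $P_h$ from level $y$ to $y$, from $y$ to $y+L$, and from $y+L$ to $y+L$.

Functions \eqref{reg} and \eqref{bridge} are continuous versions of the same density, so they agree everywhere. At our points, the factor in front of the conditional expectation in \eqref{bridge} does not depend on $j$. Under the conditioning, each of the first $jD+1$ bridges contributes $\lesssim h$ to $\|I_\tau(B)\|_q$. The others together contribute $\lesssim\tau e^{-2L}=\tau h$. For $j=m$, the conditional expectation is at least $(mDh)^\alpha$, as in \eqref{jensen}. This proves \eqref{goal}.

To obtain \eqref{growth}, fix $(y,\xi)$. For each $\xi'\in S$, apply Lemma \ref{L:pump} to $\mathbf A_y,\mathbf v_y,\xi'$, with $n-mD-1$ in place of $n$, and call the resulting measure $\mathfrak m_{\xi'}$. For each $\theta>0$, the sequence
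\[
a_j(\theta,\xi')=\theta^{m-j}\big(\mathbf B_y^{jD}\mathbf T_y\big)(\xi,\xi')
\]
satisfies a nontrivial recurrence of order $k$, by the Cayley--Hamilton theorem for $\theta^{-1}\mathbf B_y^D$. So it satisfies \eqref{growth}. By Lemma \ref{L:pump},
\[
\sum_{\xi'}\int a_m\,\dd\mathfrak m_{\xi'}\ge k^{-k-1}b_m(y,\xi),\qquad\sum_{\xi'}\int a_j\,\dd\mathfrak m_{\xi'}\le2b_j(y,\xi)\quad(j\le J).
\]
Hence the numbers $b_j(y,\xi)$ satisfy \eqref{growth} with the right side multiplied by $2k^{k+1}$. This finishes case (b) and the proof of Theorem \ref{T:min}. \qed

\section{Proof of Proposition \ref{P:free}}\label{S:free}

We work in the space of continuous paths on $[0,\tau]$ that start at zero. A \emph{tube} is a set $\{\beta:\beta_t\in J_t\text{ for all }t\}$, where the $J_t$ are closed intervals with bounded union. Tubes are closed, and a Brownian motion conditioned to lie in a tube of positive probability is a Markov process. We first show that the density \eqref{X} is almost everywhere equal to a sum $\sum_ic_i\mathbf 1_{T_i}$ with tubes $T_i$ and constants $c_i>0$.

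Let $F\ge0$ be finite, lower semicontinuous and integrable. For $n\ge2$ and integers $\ell_1,\dots,\ell_n$, with $\ell_0=0$, let $T_\ell$ be the tube defined by
\[
\beta_{r\tau/n}\in\Big[\frac{\ell_r}n,\frac{\ell_r+1}n-\frac1{n^3}\Big]\quad(1\le r\le n),\qquad
\sup_{t\in[r\tau/n,(r+1)\tau/n]}\Big|\beta_t-\frac{\ell_r}n\Big|\le n^{-1/4}\quad(0\le r<n).
\]
For fixed $n$ these tubes are disjoint and have diameter at most $2n^{-1/4}$. The probability of their union tends to one. Indeed, the gaps of length $n^{-3}$ are hit with probability $O(1/n)$, and Brownian paths are H\"older continuous of order $1/3$.

Put $F_n=\sum_\ell(\inf_{T_\ell}F)\mathbf 1_{T_\ell}$, summing over the nonempty tubes. Then $F_n\le F$, and by lower semicontinuity $F_n\to F$ almost everywhere along a subsequence. So a finite part $F'$ of one of these sums has $\int F'\,\dd\p_B\ge\frac12\int F\,\dd\p_B$. The function $F-F'$ is again nonnegative and lower semicontinuous. Iterating, with the continuous density \eqref{X} as the first $F$, we obtain the required sum.

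Now choose numbers $y_i$ so that the bounded sets $\{y_i+\beta_t:\beta\in T_i,\ t\le\tau\}$ are disjoint. Pick $i$ with probability $c_i\p_B(T_i)$, pick $\beta$ from $\p_B(\,\cdot\mid T_i)$, and put $Y=y_i+\beta$. Then $Y-Y_0$ has the law of $X$. Each $Y_t$ determines $i$, and $Y$ is Markov given $i$. Hence $Y$ is Markov. \qed

\section{Proofs of limit theorems}

Put $b=-\A>0$. By the Cameron--Martin formula,
\begin{equation}\label{G}
e^{-\A^2t/4}G_t^{(m)}(x)=e^{bx}\,\e\big[\pi_m\big(\tfrac14e^{-2x}I^b_t\big)\big].
\end{equation}
We use \eqref{Duf}, bounded convergence, and the formula $\int_0^\infty u^{-\nu-1}e^{-u-z^2/(4u)}\dd u=2(z/2)^{-\nu}K_\nu(z)$ from \cite[(10.32.10)]{NIST}. They give
\begin{equation}\label{Glim}
\lim_{t\to\infty}e^{-\A^2t/4}G_t^{(m)}(x)=e^{bx}\,\e\big[\pi_m\big(e^{-2x}/(4\gamma_b)\big)\big]=\frac{2^{1+\A}}{\Gamma(b)}\,h_m(x).
\end{equation}
Let $s\to\infty$ in the identity $G^{(m)}_{s+t}(x)=\sum_{j\le m}\int p^{(j)}_t(x,y)G^{(m-j)}_s(y)\,\dd y$. Since \eqref{G} is at most $e^{bx}$, dominated convergence yields
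\begin{equation}\label{harm}
\sum_{j\le m}\int_\R p_t^{(j)}(x,y)\,h_{m-j}(y)\,\dd y=e^{\A^2t/4}h_m(x).
\end{equation}
So \eqref{Q} defines transition probabilities. The description of $\mathbb Q^{(m)}_x$ by conditioning follows from \eqref{Glim}.

\subsection{Proof of Theorem \ref{T:half}}\label{S:half}
Since $b-\alpha=(\C-\A)/2>0$, monotone convergence and \eqref{Duf} give
\[
e^{-\A^2\tau/4}\K_\tau=\e\big[(I^b_\tau)^\alpha\big]\to\Gamma\big(\tfrac{\C-\A}2\big)\big/\Gamma(b).
\]
By \eqref{law}, the law of $(Y,N)$ on $[0,t]$ has density $e^{-\C B_0}G^{(n-N_t)}_{\tau-t}(B_t)/C_\tau$ on $\{N_t\le n\}$ with respect to $\int\p_x\,\dd x$. By \eqref{const} and \eqref{Glim}, this density converges pointwise to
\[
\frac{2^{2-\C}\,n!}{\Gamma(n-\alpha)\Gamma\big(\frac{\C-\A}2\big)}\,e^{-\C B_0}\,e^{-\A^2t/4}\,h_{n-N_t}(B_t).
\]
This is the density of the asserted limit. It has total mass one by \eqref{harm} and the formula
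\[
\int_0^\infty z^{s-1}K_\nu(z)\,\dd z=2^{s-2}\Gamma\big(\tfrac{s+\nu}2\big)\Gamma\big(\tfrac{s-\nu}2\big),\qquad s>|\nu|,
\]
from \cite[(10.43.19)]{NIST}, applied with $s=\C+n$ and $\nu=\A+n$. Scheff\'e's theorem completes the proof. \qed

\subsection{Proof of Theorem \ref{T:coex}}\label{S:coex}
Here $\alpha=b<n$. Decompose \eqref{law} at the first jump of $N$, and reverse time before the jump. Since $\A=\C$, the density of $(\sigma,Y_\sigma)$ at $(s,y)$ is
\[
\frac1{C_\tau}\,G_s^{(0)}(y)\ \tfrac14e^{-2y}\ G^{(n-1)}_{\tau-s}(y).
\]
By \eqref{G}, the density of $(\sigma/\tau,Y_\sigma)$ is therefore proportional to
\[
f_\tau(u,y)=e^{2(b-1)y}\ \e\big[\pi_0\big(\tfrac14e^{-2y}I^b_{u\tau}\big)\big]\ \e\big[\pi_{n-1}\big(\tfrac14e^{-2y}I^b_{(1-u)\tau}\big)\big].
\]
By \eqref{Glim}, for each $u\in(0,1)$ this converges to \eqref{shock} times a positive constant that does not depend on $u$.

We check that the convergence is dominated for $\tau\ge2$. Both expectations are at most one. Since $n>b>0$, there is $r\in[0,n-1]$ with $b-1<r<b$. The function $\pi_{n-1}(x)/x^r$ is bounded and $\e[(I^b_\infty)^r]<\infty$. So $f_\tau$ is at most a constant times $e^{2(b-1-r)y}$, which is integrable over $y\ge0$. Next, one of $u\tau$ and $(1-u)\tau$ is at least one, the functions $x\pi_m(x)$ are bounded, and $\e[1/I_1^b]<\infty$. So $f_\tau$ is also at most a constant times $e^{2by}$, which is integrable over $y<0$. Hence the law of $(\sigma/\tau,Y_\sigma)$ converges in total variation to the asserted product law.

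Given $\sigma=u\tau$ and $Y_\sigma=y$, the backward and forward parts of the path are independent. For large $\tau$, their laws on $[0,t]$ have densities
\[
\mathbf 1_{\{N_t=0\}}\frac{G^{(0)}_{u\tau-t}(B_t)}{G^{(0)}_{u\tau}(y)}\qquad\text{and}\qquad
\mathbf 1_{\{N_t\le n-1\}}\frac{G^{(n-1-N_t)}_{(1-u)\tau-t}(B_t)}{G^{(n-1)}_{(1-u)\tau}(y)}
\]
with respect to $\p_y$. By \eqref{Glim}, \eqref{harm} and Scheff\'e's theorem, these laws converge in total variation to $\mathbb Q^{(0)}_y$ and $\mathbb Q^{(n-1)}_y$. Integrating over $(u,y)$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BC} G. Barraquand and I. Corwin, \emph{Stationary measures for the log-gamma polymer and KPZ equation in half-space}, arXiv:2203.11037.

\bibitem{BLD} G. Barraquand and P. Le Doussal, \emph{Steady state of the KPZ equation on an interval and Liouville quantum mechanics}, arXiv:2105.15178.

\bibitem{BLD2} G. Barraquand and P. Le Doussal, \emph{Stationary measures of the KPZ equation on an interval from Enaud--Derrida's matrix product ansatz representation}, arXiv:2209.03131.

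\bibitem{Bryc} W. Bryc, \emph{Stationary distribution of open asymmetric simple exclusion processes on an interval as a marginal of a two-layer ensemble}, preprint, 2024.

\bibitem{BK} W. Bryc and A. Kuznetsov, \emph{Markov limits of steady states of the KPZ equation on an interval}, arXiv:2109.04462.

\bibitem{BKWW} W. Bryc, A. Kuznetsov, Y. Wang and J. Weso{\l}owski, \emph{Markov processes related to the stationary measure for the open KPZ equation}, arXiv:2105.03946.

\bibitem{CK} I. Corwin and A. Knizel, \emph{Stationary measure for the open KPZ equation}, arXiv:2103.12253.

\bibitem{CS} I. Corwin and H. Shen, \emph{Open ASEP in the weakly asymmetric regime}, Comm. Pure Appl. Math. 71 (2018).

\bibitem{Duf} D. Dufresne, \emph{The distribution of a perpetuity, with applications to risk theory and pension funding}, Scand. Actuar. J. (1990), 39--79.

\bibitem{DGR} A. Dunlap, Y. Gu and T. Rosati, \emph{Invariant measures for the open KPZ equation: an analytic perspective}, arXiv:2512.03328.

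\bibitem{HY} Y. Hariya and M. Yor, \emph{Limiting distributions associated with moments of exponential Brownian functionals}, Studia Sci. Math. Hungar. 41 (2004), 193--242.

\bibitem{HZ} Q.-M. He and H. Zhang, \emph{On matrix exponential distributions}, Adv. Appl. Probab. 39 (2007), 271--292.

\bibitem{HW} Z. Himwich and Y. Wang, \emph{The Laplace transform of the stationary measure of the open KPZ equation in the shock region}, arXiv:2610.30699.

\bibitem{MS} K. Mallick and S. Sandow, \emph{Finite-dimensional representations of the quadratic algebra: applications to the exclusion process}, J. Phys. A 30 (1997).

\bibitem{NIST} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{SYshock} D. Schmid and Z. Yang, \emph{Sharp approximations for the stationary measures of the open ASEP I: The shock region}, arXiv:2610.37639.

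\bibitem{SYcoex} D. Schmid and Z. Yang, \emph{Sharp approximations for the stationary measures of the open ASEP II: The coexistence line}, arXiv:2610.37636.

\bibitem{SYshort} D. Schmid and Z. Yang, \emph{Stationary measures of the open KPZ equation: A short proof}, arXiv:2610.37618.

\bibitem{Sch} G. M. Sch\"utz, \emph{A reverse duality for the ASEP with open boundaries}, arXiv:2211.02844.

\bibitem{Tur} P. Tur\'an, \emph{On a New Method of Analysis and Its Applications}, Wiley, 1984.

\bibitem{WWY} Y. Wang, J. Weso{\l}owski and Z. Yang, \emph{Askey--Wilson signed measures and open ASEP in the shock region}, Int. Math. Res. Not. (2024).

\end{thebibliography}
\end{document}
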